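# The Hausdorff dimension of the spectrum of two-letter substitution Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Schrödinger operators generated by a non-invertible primitive aperiodic substitution on two letters, whose inflation factor is irrational or whose matrix is singular. We prove a dichotomy: either the spectrum has Hausdorff dimension exactly one at all small couplings, or its dimension is bounded away from one uniformly over all nonzero couplings. An explicit trigonometric polynomial decides between the two cases. Both occur, even for substitutions with the same matrix. In either case there is $\delta>0$ such that the dimension never lies in $(1-\delta,1)$.

## 1. Introduction

### 1.1. Background and motivation

A discrete Schrödinger operator with an aperiodic primitive substitution potential has a Cantor spectrum of zero Lebesgue measure [BG, Le, LTWW]. What is known about the Hausdorff dimension of this set depends on whether the substitution is *invertible*, that is, extends to an automorphism of the free group.

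For invertible substitutions on two letters, such as the Fibonacci substitution, the trace map preserves a family of cubic surfaces and hyperbolic dynamics applies. The dimension is less than one at every nonzero coupling [Ca], and it tends to one as the coupling tends to zero [DG, Me]. See also [DGY].

Non-invertible substitutions have been treated case by case. Liu and Qu [LQ] found a coupling-independent lower bound for the Thue–Morse substitution. Liu, Qu and Yao [LQY] obtained the lower bound $\log\frac{1+\sqrt5}{2}/\log4$ for period doubling, and Liu and Tang [LT] obtained lower bounds for generalized Thue–Morse substitutions. Recently Liu and Lv [LL] proved that the Thue–Morse spectrum has dimension one at every coupling.

Two obstacles to a general theory are identified in [LQY]. The trace map is not a diffeomorphism, and the spectrum can contain a dense set of energies with unbounded trace orbits. To our knowledge, no upper bound below one was known for any non-invertible two-letter substitution.

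These results suggest that non-invertibility might by itself force full dimension. We show that it does not, and we find the criterion that replaces it.

### 1.2. Main results

#### 1.2.1. Basic definitions

Let $\sigma$ be a primitive substitution on $\{a,b\}$ with aperiodic subshift $\Omega\subset\{a,b\}^{\mathbb Z}$. Put $V(a)=\lambda$ and $V(b)=-\lambda$. For $\omega\in\Omega$ consider
$$(H\psi)(x)=\psi(x+1)+\psi(x-1)+V(\omega_x)\psi(x)$$
on $\ell^2(\mathbb Z)$. Its spectrum $\Sigma_\lambda$ does not depend on $\omega$.

Let $M_{cc'}$ be the number of letters $c'$ in $\sigma(c)$, and let $\theta,\theta'$ be the eigenvalues of $M$, with $\theta>|\theta'|$. We assume throughout that
$$\theta\text{ is irrational, or }\det M=0.\tag{A}$$
This includes every substitution with $|\theta'|<1$, in particular Thue–Morse, and every non-Pisot substitution with irrational $\theta$.

Draw a word as a lattice path from the origin, with step $(1,0)$ for $a$ and $(0,1)$ for $b$. The paths of $\sigma(ab)$ and $\sigma(ba)$ have the same endpoints, and they differ by aperiodicity. For $\mathbf k\in\mathbb Z^2$, set $\epsilon_{\mathbf k}=1$ if the square $\mathbf k+[0,1]^2$ lies above the first path and below the second. Set $\epsilon_{\mathbf k}=-1$ in the opposite situation, and $\epsilon_{\mathbf k}=0$ otherwise. On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ define
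$$P(\xi)=\sum_{\mathbf k}\epsilon_{\mathbf k}e^{2\pi i\mathbf k\cdot\xi},\qquad P_N(\xi)=\prod_{j=0}^{N-1}P(M^j\xi).$$
The mean growth rate of these products, and their lowest growth rate on periodic orbits, are
$$\mathfrak m=\int_{\mathbb T^2}\log|P|,\qquad \chi=\inf\Big\{\tfrac1N\log|P_N(\xi)|:\ N\ge1,\ M^N\xi=\xi\text{ in }\mathbb T^2\Big\}.$$
The number $\mathfrak m$ is the logarithmic Mahler measure of an integer polynomial, so $\mathfrak m\ge0$.

We call a non-invertible $\sigma$ **transparent** if $\mathfrak m=0$ or $\chi=-\infty$, and **opaque** otherwise.

#### 1.2.2. The dichotomy

**Theorem 1.1.**

i) *If $\sigma$ is transparent, there is $\lambda_0>0$ such that $\dim_H\Sigma_\lambda=1$ for $|\lambda|<\lambda_0$.*

ii) *If $\sigma$ is opaque, there is $\delta>0$ such that $\dim_H\Sigma_\lambda\le1-\delta$ for every $\lambda\ne0$.*

**Theorem 1.2.** *If $\sigma$ is transparent, the set of $\lambda$ with $\dim_H\Sigma_\lambda=1$ is open. There is $\delta>0$ such that $\dim_H\Sigma_\lambda\le1-\delta$ for all other $\lambda$.*

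Together with the known invertible case, this gives exactly three behaviours as $\lambda\to0$. The dimension tends to one without reaching it, or equals one, or stays away from one.

#### 1.2.3. Examples

**Proposition 1.3.** *Let $\sigma$ be non-invertible.*

i) *If $\det M=0$, then $\sigma$ is transparent.*

ii) *If $P$ has finitely many zeros in $\mathbb T^2$, all rational, then $\sigma$ is transparent if and only if one of them is periodic under $M$.*

In the table, $x=e^{2\pi i\xi_1}$, $y=e^{2\pi i\xi_2}$, and $P$ is given up to a signed monomial. The first two substitutions have the same matrix, and so do the last two.

| $\sigma(a),\ \sigma(b)$ | $P$ | type |
|---|---|---|
| $aba,\ ab$ | $1$ | invertible |
| $aab,\ ba$ | $1+x-x^2y$ | transparent: the zero $(\frac13,\frac12)$ is periodic |
| $aaabbb,\ a$ | $1+y+y^2$ | transparent: $\mathfrak m=0$ |
| $abbaba,\ a$ | $1+y+xy^2$ | opaque: $M$ sends both zeros $\pm(0,\frac13)$ to $0$ |

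We also obtain the exact dimension for the family of [LT]. The case $k=1$ is the theorem of [LL].

**Corollary 1.4.** *If $\sigma(a)=a^kb^k$ and $\sigma(b)=b^ka^k$, then $\dim_H\Sigma_\lambda=1$ for every $\lambda$.*

**Remark 1.5.**

1) The number $2|\lambda(1-e^{2\pi is})P_n(s,s)|$ is the modulus of the difference of the Fourier amplitudes of the potentials $\sigma^n(ab)$ and $\sigma^n(ba)$. So Theorem 1.1 is a rigorous link between diffraction and the size of the spectrum, of the kind suggested by Luck's perturbative analysis [Lu]. Such products and their Mahler measures are familiar in diffraction theory [BGM, BS].

2) Assumption (A) excludes integer $\theta$ with $\theta'\ne0$, and so excludes period doubling. We do not determine the full set of couplings in Theorem 1.2. We also give no algorithm for deciding whether $\chi$ is finite when $P$ has irrational zeros.

### 1.3. Sketch of the main ideas

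Let $I_n(E)$ be the Fricke invariant of the transfer matrices over $\sigma^n(a)$ and $\sigma^n(b)$. When these matrices are close to commuting rotations with angles $\pi\xi$, one substitution step replaces $\xi$ by about $M\xi$ and multiplies $I_n$ by about $|P(\xi)|^2$. Perturbing from the surface $I=0$ is also the starting point of [DG].

In the transparent case, a short prescribed piece of orbit makes $I_n$ so small that a much longer piece can then be chosen almost freely. This produces subsets of the spectrum with dimension close to one. The same effect of a zero at a periodic point appears for the Thue–Morse Riesz product in [BGKS].

The upper bound must cover all energies, including those with unbounded trace orbits. If the dimension is close to one, the spectrum resembles a line at most scales around some point. A finite-scale form of Kotani theory [Ko, Si] shows that the transfer matrices nearly commute at those scales, so $I_n$ is small there. But $\mathfrak m>0$ makes $I_n$ grow at those same scales.

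To reach a contradiction we must bound the decrease of $I_n$ at the remaining scales, where no compactness is available. We do this with two technical lemmas, which use hyperbolic geometry and the finiteness of $\chi$.

### 1.4. Structure of the paper

Section 2 relates $P$ to the trace map. Section 3 proves Theorem 1.1 i) and Corollary 1.4. Section 4 studies scaling limits and proves Theorem 1.2. Section 5 proves Theorem 1.1 ii). Section 6 proves the technical lemmas and Proposition 1.3.

Unless stated otherwise, $\lambda\neq0$. Constants denoted by $C$ depend only on $\sigma$, and never on $\lambda$.

## 2. The trace map and the polynomial $P$

If $\sigma(a)$ and $\sigma(b)$ begin with the same letter, move it to the end of both words. This composes $\sigma$ with an inner automorphism and preserves $\Omega$, $M$ and $|P|$. The process stops, since $\sigma(a)^\infty\ne\sigma(b)^\infty$. So we assume that $\sigma(a)$ and $\sigma(b)$ *begin with different letters*.

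Moving common last letters to the front instead gives a substitution $\tilde\sigma$ whose two words *end with different letters*. There is a word $e$, possibly empty, with
$$\tilde\sigma(c)\,e=e\,\sigma(c),\qquad c\in\{a,b\}.\tag{2.1}$$

### 2.1. Transfer matrices

For $z\in\mathbb C$ and a word $u=u_1\cdots u_N$, put
$$T_c(z)=\begin{pmatrix}0&-1\\1&z-V(c)\end{pmatrix},\qquad T_u=T_{u_1}\cdots T_{u_N}.$$
Up to a fixed conjugation, $T_u$ is the inverse of the usual transfer matrix. Let $H_u$ be the finite Jacobi matrix of $u$, let $L$ be the Lyapunov exponent, and let $\mathcal N$ be the density of states measure. A word is *legal* if it occurs in $\Omega$. We use three known facts.

- **Thouless formula.** $L(z)=\int\log|z-E|\,d\mathcal N(E)$ for all $z\in\mathbb C$.
- **Lenz's theorem [Le].** For real $E$, $|u|^{-1}\log\|T_u(E)\|\to L(E)$ as $|u|\to\infty$ through legal words, and $\Sigma_\lambda=\{L=0\}$.
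- **Floquet theory.** For $s\in[-2,2]$, the zeros of $\operatorname{tr}T_u-s$ are the eigenvalues of a Hermitian perturbation of $H_u$ of rank at most two.

In particular, $L(z)$ and $|\operatorname{tr}T_u(z)|$ increase with $|\operatorname{Im}z|$.

Define
$$\mathbf t_n=(\operatorname{tr}T_{\sigma^na},\ \operatorname{tr}T_{\sigma^nb},\ \operatorname{tr}T_{\sigma^n(ab)}).$$
Then $\mathbf t_{n+1}=\Phi(\mathbf t_n)$, where the polynomial map $\Phi$ is the trace map.

**Lemma 2.1.** *If $E$ is real and $\mathbf t_n(E)$ has a bounded subsequence, then $E\in\Sigma_\lambda$.*

*Proof.* By aperiodicity some square $cc$ is legal. For $u=\sigma^n(c)$, Cayley–Hamilton gives $\|T_{uu}\|\le|\operatorname{tr}T_u|\,\|T_u\|+1$. Lenz's theorem yields $2L(E)\le L(E)$. ∎

### 2.2. The Fricke invariant

Put
$$I(t_1,t_2,t_3)=t_1^2+t_2^2+t_3^2-t_1t_2t_3-4,$$
$$\Gamma(\xi)=\big(2\cos\pi\xi_1,\ 2\cos\pi\xi_2,\ 2\cos\pi(\xi_1+\xi_2)\big).$$
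Evaluation on diagonal matrices gives $I\circ\Gamma=0$ and $\Phi\circ\Gamma=\Gamma\circ M$. The divisibility in the next lemma is classical [PWW].

**Lemma 2.2.**

i) *There is a real polynomial $Q$ with $I\circ\Phi=QI$ and $Q(\Gamma(\xi))=P(\xi)P(-\xi)$.*

ii) $|P(0)|=|\det M|$.

iii) *If $\sigma$ is non-invertible and $\mathfrak m=0$, then $P$ vanishes on a set $\{\xi:\mathbf k\cdot\xi\in\alpha+\mathbb Z\}$ with $\mathbf k\in\mathbb Z^2\setminus\{0\}$ and $\alpha\in\mathbb R$.*

*Proof.* i) Substitute $A,B\in\mathrm{SL}_2(\mathbb C)$ for $a,b$ and let $X=AB-BA$. Then $I=-\det X$, $XA=A^{-1}X$ and $XB=B^{-1}X$.

One passes from $\sigma(ab)$ to $\sigma(ba)$ by exchanges $u\,ab\,v\leftrightarrow u\,ba\,v$, one for each square $\mathbf k$ between the paths. The path of $u$ ends at $\mathbf k$. Hence, as matrices,
$$\sigma(ab)-\sigma(ba)=\sum_{\mathbf k}\epsilon_{\mathbf k}\,u_{\mathbf k}(A,B)\,v_{\mathbf k}(A^{-1},B^{-1})\,X.$$
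The determinant of the factor preceding $X$ is a polynomial $Q$ in the three traces. For diagonal $A,B$ with eigenvalues $e^{\pm\pi i\xi_1},e^{\pm\pi i\xi_2}$, it equals $P(\xi)P(-\xi)$.

ii) The signed area between the paths is $\pm\det M$.

iii) If there is only one square, then $\sigma$ maps $aba^{-1}b^{-1}$ to a conjugate of itself or of its inverse. By Nielsen's theorem [Ni], $\sigma$ is then invertible. So $P$ has at least two terms. An integer polynomial with logarithmic Mahler measure zero is a signed monomial times a product of cyclotomic polynomials evaluated at monomials [Bo]. At least one such factor must occur. ∎

Write $I_n=I(\mathbf t_n)$ and $Q_n=Q(\mathbf t_n)$. These are polynomials in $z$, and $I_{n+1}=Q_nI_n$.

### 2.3. Equidistribution

Let $\ell,\ell'$ be unit eigenvectors of $M$ for $\theta,\theta'$, with $\ell$ positive.

**Lemma 2.3.** *Assume $\theta$ is irrational.*

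i) *A segment of length $R\ge1$ parallel to $\ell$ is $C/R$-dense in $\mathbb T^2$.*

ii) *The fixed points of $M^N$ are $C\theta^{-N/2}$-dense in $\mathbb T^2$.*

iii) *Let $\Psi$ be continuous on $\mathbb T^2$, or let $\Psi=\log|P|$. Then*
$$\frac1N\sum_{j<N}\Psi(M^j(\xi+s\tau))\longrightarrow\int_{\mathbb T^2}\Psi\quad\text{in }L^1([-1,1],ds),$$
*uniformly for $\xi\in\mathbb R^2$ and $\tau$ in compact subsets of $(0,\infty)^2$.*

*Proof.* If $\mathbf k=s\ell+s'\ell'$ is a nonzero integer vector, then $ss'$ is a fixed multiple of the nonzero integer $\det(\mathbf k,M\mathbf k)$. So the images of $\mathbb Z^2$ under the maps $\operatorname{diag}(r,1/r)$, in the basis $\ell,\ell'$, have shortest vectors bounded below. Their covering radii are therefore bounded. Thus every parallelogram with sides parallel to $\ell,\ell'$ and area at least $C$ meets $\mathbb Z^2$. This gives i).

Since $|\theta'|\ne1$, the image under $M^N-1$ of a disc of radius $C\theta^{-N/2}$ contains such a parallelogram. This gives ii).

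For iii), first take $\Psi=e^{2\pi i\mathbf h\cdot\xi}$ with $\mathbf h\ne0$. Since $\mathbf h\cdot\ell\neq0$, the frequencies $\mathbf h\cdot M^j\tau$ are eventually lacunary, and the averages tend to zero in $L^2$. Continuous $\Psi$ follow by approximation.

The square at which the two paths first separate has a corner that is coordinatewise minimal among all corners $\mathbf k$ with $\epsilon_{\mathbf k}\neq0$. So the entire function $s\mapsto P(\xi+s\tau)$ is not identically zero when $\tau$ is positive. By compactness, the functions $\log|P(\xi+s\theta^{-j}M^j\tau)|$ are uniformly integrable on unit intervals. We may therefore approximate $\log|P|$ by $\log(|P|+\varepsilon)$. ∎

## 3. Transparent substitutions

In this section $\sigma$ is transparent, and $\rho=1/20$.

### 3.1. The linear model

**Lemma 3.1.** *For each $\beta\in(0,1)$ there are arbitrarily large $N$ with the following property. For every $\xi\in\mathbb R^2$, the interval $[-\rho,\rho]$ contains at least $\theta^{(1-\beta)N}$ non-overlapping intervals of length $2\theta^{-N}$ on which $|P_N(\xi+s\ell)|\le1/4$.*

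*Proof.* Write $\Psi=\log(|P|+\varepsilon)$. Its Birkhoff sums up to time $n$ vary by $O_\varepsilon(1)$ on sets of diameter $O(\theta^{-n})$.

*Step 1.* We find $\gamma>0$ such that, for large $n$ and every $\xi$, some $s_0\in[-\rho/2,\rho/2]$ satisfies
$$|P_{2n}(\xi+s\ell)|\le e^{-\gamma n}\qquad\text{for }|s-s_0|\le\theta^{-2n}.\tag{3.1}$$
If $\chi=-\infty$, we can take $\gamma$ arbitrarily large.

Suppose $\chi=-\infty$. Choose a periodic point $\xi^*$ and $\varepsilon>0$ so that the mean of $\Psi$ on the orbit of $\xi^*$ is less than $-\gamma-\log\|P\|_\infty-1$. For irrational $\theta$, Lemma 2.3 i) gives $s_0$ with $M^n(\xi+s_0\ell)$ within $C\theta^{-n}$ of $\xi^*$ in $\mathbb T^2$. If $\det M=0$, take $\xi^*=0$, which is a zero of $P$. The same $s_0$ then exists because the range of $M$ is the rational line $\mathbb R\ell$. Bound the first $n$ factors by $\|P\|_\infty$, and compare the next $n$ with the orbit of $\xi^*$. This gives (3.1).

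Suppose $\chi>-\infty$. Then $\theta$ is irrational and $\mathfrak m=0$. Take $\mathbf k,\alpha$ from Lemma 2.2 iii), and let
$$W=\{s\in[-\rho/2,\rho/2]:\ \mathbf k\cdot M^n(\xi+s\ell)\in\alpha+\mathbb Z\}.$$
This is an arithmetic progression with about $\theta^n$ terms, up to a constant factor. For $\mathbf h\in\mathbb Z^2\setminus\{0\}$, put $\kappa=(\mathbf h\cdot\ell)/(\mathbf k\cdot\ell)$, a nonzero element of $\mathbb Q(\theta)$. The mean over $W$ of $e^{2\pi i\mathbf h\cdot M^j(\xi+s\ell)}$ is
$$O\big(\theta^{-n}/\operatorname{dist}(\kappa\theta^{j-n},\mathbb Z)\big).$$
The number $\kappa\theta^i$ is rational for at most one integer $i$. For all other $i$, Liouville's inequality gives $\operatorname{dist}(\kappa\theta^i,\mathbb Z)\ge\theta^{-|i|}/C_{\mathbf h}$. So the sum of these means over $j<2n$ is $O_{\mathbf h}(1)$.

Consequently the mean over $W$ of $\sum_{j<2n}\Psi(M^j(\xi+s\ell))$ is $2n\int\Psi+o(n)$, uniformly in $\xi$. For small $\varepsilon$, this sum is therefore at most $\frac n3\log\theta$ at some $s_0\in W$. For $|s-s_0|\le\theta^{-2n}$, the factor of index $n$ in $P_{2n}$ is $O(\theta^{-n})$. Hence (3.1) holds with $\gamma=\frac12\log\theta$.

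*Step 2.* Put $n'=\lceil3n/\beta\rceil$ and $N=2n+n'$. Under $M^{2n}$, the segment in (3.1) becomes $\xi'+[-1,1]\ell$. It contains $\lfloor\theta^{n'}\rfloor$ consecutive segments of length $2\theta^{-n'}$. We claim that $|P_{n'}|\le e^{\beta\gamma n'/4}$ on at least a third of them.

If $\chi=-\infty$, choose $\gamma\geq4\beta^{-1}\log\|P\|_\infty$. Otherwise apply Lemma 2.3 iii) to $\Psi$, with $\varepsilon$ so small that $\int\Psi<\beta\gamma/8$. This proves the claim.

On the corresponding intervals, $|P_N|\le e^{-\gamma n/4+O(1)}\le1/4$. Their number is at least $\theta^{n'}/4\ge\theta^{(1-\beta)N}$. ∎

### 3.2. The nonlinear model

On $\mathbb R^2\setminus\mathbb Z^2$, the map $\Gamma$ is an immersion and $\nabla I\circ\Gamma\ne0$. Let $\mathcal C(\xi,\iota)$ be obtained from $\Gamma(\xi)$ by following the vector field $\nabla I/|\nabla I|^2$ for time $\iota$. For $\operatorname{dist}(\xi,\mathbb Z^2)>1/20$ and small $|\iota|$, this is a local diffeomorphism, and $I(\mathcal C(\xi,\iota))=\iota$.

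Fix $N$. Where both $\xi$ and $M^N\xi$ are at distance at least $1/10$ from $\mathbb Z^2$, and $\iota$ is small, $\Phi^N$ lifts to
$$(\xi,\iota)\longmapsto\big(M^N\xi+\iota\,U_1(\xi,\iota),\ \iota\,U_2(\xi,\iota)\big),\qquad U_2(\xi,0)=|P_N(\xi)|^2.\tag{3.2}$$
The functions $U_1,U_2$ are bounded in $C^1$ by a constant depending on $N$.

An **$\varepsilon$-arc** is a $C^1$ curve
$$s\longmapsto\mathcal C\big(\xi_0+s\ell+\varphi(s)\ell',\ \iota(s)\big),\qquad|s|\le\rho,$$
such that
$$\operatorname{dist}(\xi_0,\mathbb Z^2)>\tfrac15,\quad\varphi(0)=0,\quad|\varphi'|<\varepsilon,\quad|\iota'|<\varepsilon^2,\quad|\iota|<\varepsilon^3.$$
We say that $\lambda$ *carries an $\varepsilon$-arc* if, for some $n$, a piece of the real curve $E\mapsto\mathbf t_n(E)$ is an $\varepsilon$-arc after a $C^1$ diffeomorphic change of parameter. This is an open condition on $\lambda$.

**Lemma 3.2.** *Let $\beta$ and a sufficiently large $N$ be as in Lemma 3.1. For small $\varepsilon$, every $\varepsilon$-arc has at least $\theta^{(1-\beta)N}$ disjoint subarcs that $\Phi^N$ maps onto $\varepsilon/2$-arcs. On each of them, the new parameter $\tilde s$ satisfies $\theta^N/2\le d\tilde s/ds\le2\theta^N$.*

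*Proof.* Apply Lemma 3.1 to $\xi_0$, and take one of its intervals, with centre $s_0$. Since $\operatorname{dist}(\ell/2,\mathbb Z^2)=1/2$, one of the two points $s_1=s_0$ and $s_1=s_0+\theta^{-N}/2$ satisfies
$$\operatorname{dist}\big(M^N(\xi_0+s_1\ell),\mathbb Z^2\big)\ge\tfrac14.$$
On $|s-s_1|\le2\rho\theta^{-N}$, formula (3.2) applies, and $|U_2|\le1/8$ for small $\varepsilon$. The image $(\tilde\xi,\tilde\iota)$ of the arc satisfies
$$\frac{d\tilde\xi}{ds}=\theta^N\ell+\theta'^N\varphi'\ell'+O_N(\varepsilon^2),\qquad|\tilde\iota|<\frac{\varepsilon^3}8,\qquad\Big|\frac{d\tilde\iota}{ds}\Big|\le\frac{\varepsilon^2}8+O_N(\varepsilon^3).$$
Let $\tilde s$ be the $\ell$-coordinate of $\tilde\xi(s)-\tilde\xi(s_1)$. If $|\theta'/\theta|^N<1/4$ and $\varepsilon$ is small, the part $|\tilde s|\le\rho$ is an $\varepsilon/2$-arc. ∎

**Proposition 3.3.** *There is $\varepsilon_0>0$ such that $\dim_H\Sigma_\lambda=1$ whenever $\lambda$ carries an $\varepsilon_0$-arc.*

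*Proof.* Take $\varepsilon_0$ from Lemma 3.2 with $\beta=1/2$. Iterating that lemma shows that $\lambda$ carries $\varepsilon$-arcs for every $\varepsilon>0$.

Now fix any $\beta$, and iterate the lemma from a sufficiently fine arc, keeping $J=\lceil\theta^{(1-\beta)N}\rceil$ subarcs each time. Stage $k$ consists of $J^k$ disjoint parameter intervals, each of length at least $\rho(2\theta^N)^{-k}$. Give them equal masses. By the mass distribution principle, the limit set has dimension at least $\log J/\log(2\theta^N)$.

The corresponding energies lie in $\Sigma_\lambda$ by Lemma 2.1. Let $N\to\infty$, and then $\beta\to0$. ∎

**Corollary 3.4.** *Suppose that, at couplings $\lambda_i$, with $E_i$ real and $\eta_i>0$,*
$$\mathbf t_{n_i}(E_i+\eta_iw)\longrightarrow\Gamma(\xi+w\tau)$$
*locally uniformly in $w\in\mathbb C$, where $\xi\in\mathbb R^2$ and $\tau\in(0,\infty)^2$. Then $\lambda_i$ carries an $\varepsilon_0$-arc for all large $i$.*

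*Proof.* Apply $\Phi^N$, with $N$ fixed and so large that the direction of $M^N\tau$ is very close to $\ell$. The limit curve then contains an $\varepsilon_0$-arc, and the convergence is $C^1$. ∎

### 3.3. Proof of Theorem 1.1 i) and Corollary 1.4

**Proof of Theorem 1.1 i).** At $\lambda=0$ we have $\mathbf t_n(2\cos\pi s)=\Gamma(M^n(s,s))$ for $0<s<1$. For large $n$ this curve contains an $\varepsilon_0$-arc. Hence all small $\lambda$ carry one, and Proposition 3.3 applies. ∎

**Proof of Corollary 1.4.** Here $\det M=0$, so $P(0)=0$ and $\sigma$ is transparent. The matrices $A=T_{\sigma a}$ and $B=T_{\sigma b}$ have equal traces.

If $k\ge2$, choose a real $E_0$ at which this trace is $2\cos(\pi/k)$. Then $A^k=B^k=-1$. If $k=1$, choose $E_0$ at which the trace is zero. Then $ABBA=BAAB=1$. In both cases $T_{\sigma^3a}(E_0)=T_{\sigma^3b}(E_0)=1$.

Therefore, for both letters $c$,
$$T_{\sigma^4c}(E_0+s)=1+sX+O(s^2),$$
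with the same matrix $X$. By the product rule, $X$ is a sum of $\mathrm{SL}_2(\mathbb R)$-conjugates of one nilpotent matrix. They are not all proportional, so $\operatorname{tr}X=0$ and $\det X>0$. It follows that $T_{\sigma^{4+n}c}(E_0+\theta^{-n}w)\to e^{wX}$. Corollary 3.4 and Proposition 3.3 finish the proof. ∎

## 4. Scaling limits of the trace polynomials

### 4.1. Hyperbolic geometry and the level of an interval

Let $\mathbb H$ be the upper half-plane, with hyperbolic distance $d$. We use the Schwarz–Pick lemma, the fact that $\log|p|$ and $\log\operatorname{Im}p$ are 1-Lipschitz on $\mathbb H$, and the formula
$$|p-p'|=2\sqrt{\operatorname{Im}p\,\operatorname{Im}p'}\,\sinh\tfrac12d(p,p').\tag{4.1}$$

For $z\in\mathbb H$, the Möbius map $f_u$ of $T_u(z)$ sends $\mathbb H$ into itself. Let $\Delta(u,z)$ be the hyperbolic diameter of $f_u(\mathbb H)$. It is finite when $|u|\ge2$. In that case $f_u$ has an attracting fixed point $p_u(z)\in\mathbb H$ and a repelling fixed point $q_u(z)\in-\mathbb H$, both holomorphic in $z$.

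In suitable disc coordinates on the source and the target, $f_u$ is $\zeta\mapsto\tanh(\Delta/4)\,\zeta$. Hence:

- $f_u$ contracts $d$ by the factor $\tanh(\Delta/4)$;
- the logarithm of its hyperbolic derivative is 1-Lipschitz;
- $f_u^{-1}$ maps $-\mathbb H$ onto a disc of the same diameter.

Schwarz–Pick also gives $|\Delta(u,z)-\Delta(u,z')|\le2d(z,z')$.

**Lemma 4.1.** *Let $f,g$ be Möbius self-maps of $\mathbb H$ whose images have diameter at most $\Delta$, with fixed points $p_f,p_g$. Let $p,p'$ be the limit points of infinite compositions of $f$ and $g$ whose outermost maps are $f$ and $g$, respectively. Then*
$$|p-p'|\le e^{3\Delta}|p_f-p_g|.$$
*If $\Delta\le1/2$, then also*
$$d(p,p_f),\ d(p',p_g)\le\tfrac17d(p_f,p_g),\qquad|p-p'|\ge\tfrac14|p_f-p_g|.$$

*Proof.* Put $\kappa=\tanh(\Delta/4)$ and $d_0=d(p_f,p_g)$. Let $r$ be the supremum of $d(p,p_f)$ and $d(p',p_g)$ over all such compositions. Then $r\le\Delta$ and $r\le\kappa(r+d_0)$. Hence
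$$|d(p,p')-d_0|\le2\min\{\Delta,\ \kappa d_0/(1-\kappa)\}.$$
Now use (4.1) and the fact that $\sinh s/(se^s)$ is decreasing. When $\Delta\le1/2$, we have $\kappa\le1/8$. ∎

For $z=E+i\eta$, define
$$\nu(z)=\eta\,\partial_\eta L(z)=\int\frac{\eta^2\,d\mathcal N(E')}{|E'-z|^2},\qquad\nu_z(u)=\sum_{E'\in\operatorname{spec}H_u}\frac{\eta^2}{|E'-z|^2}.$$
Both increase with $\eta$. Both, like $L$, change by a bounded factor when $z$ moves a bounded hyperbolic distance. By interlacing, a rank-one Hermitian perturbation of $H_u$ changes $\nu_z(u)$ by at most $2$. In particular,
$$|\nu_z(uv)-\nu_z(u)-\nu_z(v)|\le4.\tag{4.2}$$

We also need the Weyl solutions. For $\omega\in\Omega$, let $\psi_\pm$ solve $H\psi=z\psi$, be square summable at $\pm\infty$, and have Wronskian one. Put
$$m_x^\pm=-\frac{\psi_\pm(x+1)}{\psi_\pm(x)},\qquad F_x^+=\eta\sum_{y>x}|\psi_+(y)|^2,\qquad F_x^-=\eta\sum_{y\le x}|\psi_-(y)|^2,$$
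$$r_x^+=\log(F_{x-1}^+/F_x^+),\qquad r_x^-=\log(F_x^-/F_{x-1}^-).$$
Then $m_{x-1}^\pm=f_{\omega_x}(m_x^\pm)$ and $F_x^\pm=\pm|\psi_\pm(x)|^2\operatorname{Im}m_x^\pm$. So $e^{-r_x^+}$ is the hyperbolic derivative of $f_{\omega_x}$ at $m_x^+$. By unique ergodicity, each of $r_x^+$ and $r_x^-$ has mean $2L(z)$ over $x$.

A sequence in $\sigma^n(\Omega)$ is cut into *tiles* $\sigma^na$ and $\sigma^nb$, of mean length $\theta^n$. Each legal word occurs as a string of tiles, with a positive frequency that does not depend on $n$. Thus
$$\text{the mean over tiles of }\ \sum_{x\in\text{tile}}r_x^+\ \text{ is }\ 2\theta^nL(z).\tag{4.3}$$

Let $D$ be a half-open dyadic interval with centre $E_D$ and $|D|\le1$. Put $z_D=E_D+i|D|$, and let $B_D$ be the closed hyperbolic ball of radius one about $z_D$. It contains $\overline D+i|D|$.

The **level** $n(D)$ is the least $n$ such that
$$\Delta(\sigma^na,z),\ \Delta(\sigma^nb,z)\le\tfrac12$$
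for all $z\in B_{D^*}$ and all dyadic $D^*\supseteq D$ with $|D^*|\le1$.

**Lemma 4.2.** *There is $C_0$ such that $0\le n(D')-n(D)\le C_0$ whenever $D'$ is a half of $D$. Moreover, for $n=n(D)$, $z\in B_D$ and every word $v$,*
$$\theta^nL(z)\ge1,\qquad\nu_z(\sigma^nv)\le C|v|,\qquad\theta^n\nu(z)\le C.\tag{4.4}$$

*Proof.* On $B_{D'}$, the diameters at level $n(D)$ are at most $9/2$. The maps are then uniform contractions, so boundedly many further substitutions bring the diameters below $1/2$.

The first bound in (4.4) follows from (4.3), since each tile contributes at least $\log8$.

Next we show that $\Delta(u,z)>1/2$ implies $\nu_z(u)\le C$. Choose real $s,s'$ with $d(f_u(s),f_u(s'))>1/2$ at $z=E+i\eta$. We have
$$|f_u(s)-f_u(s')|=|s-s'|/|g(z)|,$$
where $g$ is the product of the characteristic polynomials of two rank-one perturbations of $H_u$. By (4.1) and Schwarz–Pick, $|g(E+i\eta)|\le C|g(E+i\eta/2)|$. Summing over the zeros $E'$ of $g$,
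$$C\ge\log\frac{|g(E+i\eta)|}{|g(E+i\eta/2)|}\ge\frac38\sum\frac{\eta^2}{|E'-z|^2}.$$
So $\nu_z(u)\le C$.

By minimality of $n$, this applies to one of the words $\sigma^{n-1}c$ at a point of some $B_{D^*}$. Primitivity and (4.2) extend the bound to both tiles of level $n$. Monotonicity in $\eta$ transfers it to $B_D$. Finally, (4.2) gives the second bound in (4.4), and letting $v$ run through long legal words gives the third. ∎

### 4.2. Full intervals

Use the coordinate $w=(z-E_D)/|D|$. We call $D$ **$\varepsilon$-full** if, in this coordinate, $\Sigma_\lambda$ carries a measure $\tilde\mu$ such that, for intervals $U$,
$$\tilde\mu(U)\le8|U|^{1/2}\quad\text{if }|U|\le1,\qquad\tilde\mu(U)\ge|U|-\varepsilon\quad\text{if }U\subset[-1/\varepsilon,1/\varepsilon].$$

**Proposition 4.3.** *Let $D_i$ be $\varepsilon_i$-full at coupling $\lambda_i\neq0$, with $\varepsilon_i\to0$. Write $n=n(D_i)$ and $z=E_{D_i}+|D_i|w$. Along a subsequence:*

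i) *$L(z)/L(z_{D_i})\to\operatorname{Im}w$ and $\nu(z)/L(z)\to1$, locally uniformly in $\mathbb H$;*

ii) *at $z_{D_i}$, the mutual distances of the four points $p_{\sigma^nc}$, $\overline{q_{\sigma^nc}}$, $c\in\{a,b\}$, tend to zero;*

iii) *$\mathbf t_n(z)\to\Gamma(\xi+w\tau)$ locally uniformly in $\mathbb C$, with $\xi\in\mathbb R^2$ and $\tau\in[1/4,C]^2$.*

*Proof.* i) The functions $L_i(w)=L(z)/L(z_{D_i})$ are nonnegative, subharmonic, and harmonic off $\mathbb R$. They are locally uniformly bounded, by Harnack's inequality and monotonicity in $|\operatorname{Im}w|$. Pass to a subharmonic limit $L_\infty$ in $L^1_{\rm loc}$.

Restrict the measures $\tilde\mu_i$ to $[-R,R]$. A subsequence converges weakly to a measure $\tilde\mu_\infty$ that dominates Lebesgue measure there. By the upper bound on $\tilde\mu_i$, their logarithmic potentials converge locally uniformly. The Riesz decomposition of $L_i$ therefore gives
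$$\int L_\infty\,d\tilde\mu_\infty=\lim\int_{-R}^RL_i\,d\tilde\mu_i=0.$$
So $L_\infty=0$ almost everywhere on $\mathbb R$. As $L_\infty$ is upper semicontinuous and locally bounded, its Herglotz measure in $\mathbb H$ vanishes. Hence $L_\infty=\operatorname{Im}w$ in $\mathbb H$. The derivatives converge too, which proves i).

ii) Fix $w$ with $z\in B_{D_i}$. By i) and (4.4), $\theta^n(L-\nu)(z)\to0$. We use the identity behind [Si] to exploit this. Let $G$ be the Green function, and put
$$S_x=4F_x^+F_x^-=\operatorname{sech}^2\tfrac12d\big(m_x^+,\overline{m_x^-}\big),\qquad\tilde S_x=(F_{x-1}^++F_x^+)(F_{x-1}^-+F_x^-).$$
From $\operatorname{Im}G(x,x)=\eta\sum_y|G(x,y)|^2$ we get
$$\operatorname{Im}G(x,x)=\tfrac12|\psi_-(x)|^2(F_{x-1}^++F_x^+)+\tfrac12|\psi_+(x)|^2(F_{x-1}^-+F_x^-).$$
The right side is at least $|G(x,x)|\tilde S_x^{1/2}$, so $\tilde S_x\le1$. The same identity reads
$$\eta\operatorname{Im}G(x,x)=\tfrac12\tilde S_x\big(\tanh\tfrac12r_x^++\tanh\tfrac12r_x^-\big).$$
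Therefore
$$e_x:=\tfrac14(r_x^++r_x^-)-\eta\operatorname{Im}G(x,x)\ge0,$$
and $e_x$ has mean $L(z)-\nu(z)$.

Fix a legal word $vv'$. By averaging, it has an occurrence as a string of tiles such that $\sum e_x\to0$, where the sum runs over the first tile of $v'$. Let $x_0$ be the cut between $v$ and $v'$. We claim that $S_{x_0}\to1$.

Since $s-\tanh s>0$ is increasing for $s>0$, the maximum of $r_x^++r_x^-$ on the tile tends to zero. Its sum over the tile is at least $\log8$. So for any $s\in(0,1)$ there is an initial part of the tile on which the sum lies in $[s,2s]$. On this part $\tilde S_x\le e^{2s}S_{x_0}$, and hence
$$\sum e_x\ge\tfrac s4\big(1-e^{2s}S_{x_0}\big).$$
As $s$ is arbitrary, the claim follows. Equivalently,
$$d\big(m_{x_0}^+,\overline{m_{x_0}^-}\big)\to0.\tag{4.5}$$

By aperiodicity there are arbitrarily long words $v$ such that both $va$ and $vb$ are legal. At the two corresponding cuts, the values of $m^-$ are within $8^{1-|v|}$ of each other. By (4.5), so are the values of $m^+$, up to $o(1)$. Lemma 4.1 gives $d(p_{\sigma^na},p_{\sigma^nb})\to0$.

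Words $v'$ with both $av'$ and $bv'$ legal give the same conclusion for the repelling points. One more use of (4.5) and Lemma 4.1 joins the two pairs. This proves ii) at every point of the ball.

iii) Conjugate all matrices by a constant real matrix so that $p_{\sigma^na}(z_{D_i})=\sqrt{-1}$. By Montel's theorem and ii), the holomorphic functions $p_{\sigma^nc}$ and the antiholomorphic functions $\overline{q_{\sigma^nc}}$ have a common subsequential limit. It must be the constant $\sqrt{-1}$, on all of $\mathbb H$. By Lemma 4.1 and Vitali's theorem, the functions $m^+$ at all cuts have the same limit, uniformly over the cuts.

Write the eigenvalue of $T_{\sigma^nc}$ at its attracting fixed point as $e^{-\pi ik_c(w)}$, with $k_c$ holomorphic. The multiplier at that point has modulus $e^{-2\pi\operatorname{Im}k_c}$. So (4.3) gives, locally uniformly in $\mathbb H$,
$$\pi\sum_c\varrho_c\operatorname{Im}k_c(w)=\theta^nL(z)+o(1),$$
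where $\varrho_a,\varrho_b>0$ are the letter frequencies.

By i) and (4.4), the right side converges along a subsequence to a bounded multiple of $\operatorname{Im}w$. A positive harmonic function dominated by $C\operatorname{Im}w$ is itself a multiple of $\operatorname{Im}w$. Hence, modulo $2\mathbb Z$ and along a subsequence, $k_c(w)\to\xi_c+\tau_cw$ with $\xi_c$ real and $\log8\le2\pi\tau_c\le C$.

The limit matrices have common eigenvectors, so $\mathbf t_n\to\Gamma(\xi+w\tau)$ in $\mathbb H$. The traces are real polynomials whose moduli increase with $|\operatorname{Im}w|$. By Vitali's theorem, the convergence extends to $\mathbb C$. ∎

### 4.3. Measures of dimension close to one

Let $D_g(E)$ be the dyadic interval of length $2^{-g}$ containing $E$. Let $\mu$ be a probability measure on $\Sigma_\lambda$, carried by one dyadic interval of length one, such that
$$\mu(U)\le C_\mu|U|^{1-\delta}\quad\text{for all intervals }U.\tag{4.6}$$
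Frostman's lemma provides such a measure whenever $\dim_H\Sigma_\lambda>1-\delta$.

Put $X_g(E)=\log(2^g\mu(D_g(E)))$. Call $g$ **$\varepsilon$-regular** for $E$ if $|X_h(E)-X_g(E)|\le\varepsilon|h-g|$ for all $h\ge0$. The next lemma is in the spirit of local entropy averages [HS].

**Lemma 4.4.** *For every $\varepsilon>0$ there is $\delta>0$, independent of $\lambda$, such that (4.6) implies*
$$\limsup_{N\to\infty}\frac1N\sum_{g<N}\mu\big\{E:\ g\text{ is not }\varepsilon\text{-regular for }E,\text{ or }D_g(E)\text{ is not }\varepsilon\text{-full}\big\}\le\varepsilon.$$

*Proof.* Put $Y_g=X_{g+1}-X_g$. We have $\int e^{-Y_g}d\mu\le1$ and $X_N\le\delta N+O(1)$. So the nonnegative quantities $\int(Y_g+e^{-Y_g}-1)\,d\mu$ have upper Cesàro mean at most $\delta$. It follows that $\int|Y_g|\,d\mu$ has upper Cesàro mean $O(\sqrt\delta)$. Also $\mu\{X_h<-\sqrt h\}\le e^{-\sqrt h}$, so $|X_h|\le\delta h+O_E(1)$ almost everywhere.

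Let $\varepsilon'\ll\varepsilon$, and let $R_g$ be the set where $g$ is $\varepsilon'$-regular. If $\delta\ll\varepsilon'$ and $N$ is large, depending on $E$, then no $h>2N$ violates the regularity of any $g<N$. By the maximal inequality, the number of $g<N$ violated by some $h\le2N$ is at most $(C/\varepsilon')\sum_{h<2N}|Y_h|$. So for small $\delta$, the upper Cesàro mean of $\mu(R_g^c)$ is at most $\varepsilon'^2$.

For $D$ of length $2^{-g}$, put $\mu_D=\mu|_{D\cap R_g}/\mu(D)$. Then
$$\mu_D(D')\le(e^{\varepsilon'}/2)^r\quad\text{for dyadic }D'\subset D\text{ with }|D'|=2^{-r}|D|.\tag{4.7}$$
By Markov's inequality, the intervals $D$ for which $\mu_D$ has mass below $1-\varepsilon'$ carry upper mean measure at most $\varepsilon'$. For the other intervals, (4.7) shows that the distribution function of $\mu_D$ approaches that of normalized Lebesgue measure, uniformly as $\varepsilon'\to0$.

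Fix $s$ with $2^{-s}(2/\varepsilon+2)<\varepsilon/4$, and then take $\varepsilon'$ small. The measure $2^s\mu_D$ shows that all dyadic subintervals of length $2^{-s}|D|$ are $\varepsilon$-full, except at most $2/\varepsilon+2$ of them near the ends of $D$. These exceptions carry $\mu_D$-mass at most $\varepsilon/2$. The lemma follows. ∎

### 4.4. Proof of Theorem 1.2

Suppose $\lambda_i\ne0$ and $\dim_H\Sigma_{\lambda_i}\to1$. By Lemma 4.4, there are $\varepsilon_i$-full intervals with $\varepsilon_i\to0$. By Proposition 4.3 and Corollary 3.4, along a subsequence $\lambda_i$ carries an $\varepsilon_0$-arc.

Hence there is $\delta>0$ such that every $\lambda\neq0$ with $\dim_H\Sigma_\lambda>1-\delta$ carries an $\varepsilon_0$-arc. So does $\lambda=0$. This is an open condition, and it implies dimension one by Proposition 3.3. ∎

## 5. Opaque substitutions

In this section $\mathfrak m>0$ and $\chi>-\infty$. Thus $P(0)\ne0$, and $\theta$ is irrational.

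### 5.1. Two technical lemmas

The first lemma requires no bound on the traces.

**Lemma 5.1.** *The polynomials $I_n$ are nonzero. For every dyadic $D$ there is a set $Z(D)\subset\mathbb R$ of at most $C$ points such that, for $E\in D$ and $n(D)\le j\le n(D)+C_0$,*
$$|Q_j(E)|\ge\frac1C\min\Big\{1,\frac{\operatorname{dist}(E,Z(D))}{|D|}\Big\}^{C}\,\big|Q_j(E+i|D|)\big|.$$

Call $D$ **quiet** if, with $n=n(D)$:

- $L(z_D)\le2\nu(z_D)$;
- at $z_D$, the four points $p_{\sigma^nc}$, $\overline{q_{\sigma^nc}}$ are within distance one of each other;
- $|I_n|\le1$ on $D$.

The second lemma bounds the loss between two quiet intervals, whatever happens in between.

**Lemma 5.2.** *There is $C_1$, depending only on $\sigma$, with the following property. Let $D'\subset D$ be quiet, with $|D'|=2^{-k}|D|$ and $k\ge1$. Put $n=n(D)$ and $n'=n(D')$. Suppose $E\in D'$ satisfies*
$$|\operatorname{tr}T_{\sigma^{n'}a}(E)|\le2-2^{-k},\qquad\operatorname{dist}(E,Z(D''))\ge2^{-k}|D'|$$
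*for all dyadic $D''$ with $D'\subseteq D''\subseteq D$. Then $|I_{n'}(E)|\ge e^{-C_1k}|I_n(E)|$.*

Both lemmas are proved in Section 6.

### 5.2. Growth on full intervals

Put $c_0=\mathfrak m\log2/\log\theta$. For $E\in D$, let $D'$ be the dyadic interval of length $2^{-K}|D|$ containing $E$. Consider the condition
$$|I_{n(D')}(E)|\ge e^{c_0K}|I_{n(D)}(E)|,\qquad|\operatorname{tr}T_{\sigma^{n(D)}a}(E)|\le2-2^{-K}.\tag{5.1}$$

**Lemma 5.3.** *Let $\beta>0$. For every large $K$ there are $\varepsilon>0$ and $r\in\mathbb N$, independent of $\lambda$, with the following property. Every $\varepsilon$-full $D$ is quiet, and (5.1) holds on $D$ outside a union of dyadic intervals of length $2^{-r}|D|$ whose total length is at most $\beta|D|$.*

*Proof.* Otherwise take $(1/i)$-full intervals $D_i$ that fail with $r=i$, and apply Proposition 4.3. Eventually $D_i$ is quiet.

Part i) of that proposition and (4.4) show that $N=n(D')-n(D_i)$ satisfies $2^K/C\le\theta^N\le C2^K$. So $N$ takes boundedly many values. For each of them, with $n=n(D_i)$,
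$$I_{n+N}/I_n\longrightarrow|P_N(\xi+w\tau)|^2\qquad\text{uniformly on }[-\tfrac12,\tfrac12].$$
Consider the set of $w\in[-\frac12,\frac12]$ where $|P_N(\xi+w\tau)|^2\le2e^{c_0K}$ for one of these $N$, or where $|2\cos\pi(\xi_1+w\tau_1)|\ge2-2^{1-K}$. Since $2\mathfrak mN=2c_0K+O(1)$, Lemma 2.3 iii) shows that this set has measure less than $\beta$ for large $K$, uniformly in $\xi$ and $\tau$.

The set is closed, so the sufficiently short dyadic intervals meeting it have total length less than $\beta$. Off these intervals, (5.1) holds for large $i$. This is a contradiction. ∎

### 5.3. Proof of Theorem 1.1 ii)

We choose the constants in the following order, all independently of $\lambda$.

1. Take $\beta>0$ with $c_0(1-11\beta)>10\beta C_1$.
2. Take $K$ large.
3. Take $\varepsilon,r$ from Lemma 5.3. Decrease $\varepsilon$ so that $K\varepsilon\le\beta$, $e^{\varepsilon r}\le2$ and $e^\varepsilon\le\sqrt2$.
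4. Take $\delta$ from Lemma 4.4.

Suppose that $\dim_H\Sigma_\lambda>1-\delta$ for some $\lambda\ne0$, and let $\mu$ satisfy (4.6). Call a multiple $g$ of $K$ *good* for $E$ if:

(a) $D_g(E)$ is quiet;

(b) (5.1) holds with $D=D_g(E)$;

(c) $\operatorname{dist}(E,Z(D_h(E)))\ge2^{-g-K}$ for all $h\le g$.

Among the multiples of $K$, regularity or fullness fails with upper mean $\mu$-measure at most $K\varepsilon\le\beta$. Now consider the points $E$ for which both hold at $g$. There (a) holds, and (b) fails on a set of measure at most $e^{\varepsilon r}\beta\le2\beta$.

Inside each dyadic interval of length $2^{-h}$, the corresponding part of (c) fails on at most $C$ dyadic intervals of length $2^{-g-K}$. By regularity at $g$, the failure of (c) has measure at most
$$C\sum_{h\le g}(e^\varepsilon/2)^{g+K-h}\le C2^{-K/2}\le\beta.$$

So the non-good multiples have upper mean density at most $4\beta$. By Fatou's lemma, their lower density is less than $5\beta$ for a set of $E$ of positive $\mu$-measure. Since $\mu$ has no atoms, we can choose such an $E$ that is not a zero of any $I_n$.

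Put $y_g=\log|I_{n(D_g(E))}(E)|$. For good $g$ we have $y_g\le0$, by (a). Let $g<g'$ be consecutive good multiples. If $g'=g+K$, then (b) gives
$$y_{g'}-y_g\ge c_0K.$$
In every case, Lemma 5.2 applies with $k=g'-g\ge K$, by (a) at $g$ and (a)–(c) at $g'$. It gives
$$y_{g'}-y_g\ge-C_1(g'-g).$$

There are arbitrarily large $N$ for which at most $5\beta N$ of the first $N$ multiples are not good. Among these multiples there are at least $(1-11\beta)N$ steps with $g'=g+K$. The other steps have total length at most $10\beta KN$. So, from the first good multiple to the last, $y_g$ increases by at least
$$KN\big(c_0(1-11\beta)-10\beta C_1\big).$$
This tends to infinity with $N$, contradicting $y_g\le0$. ∎

## 6. Proof of the technical lemmas and of Proposition 1.3

### 6.1. Proof of Lemma 5.1

For matrices $A,B\in\mathrm{SL}_2(\mathbb C)$, each with two distinct fixed points, the invariant of the pair is
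$$I=(\operatorname{tr}^2A-4)(\operatorname{tr}^2B-4)\,\frac{(p_A-p_B)(q_A-q_B)(p_A-q_B)(q_A-p_B)}{(p_A-q_A)^2(p_B-q_B)^2}.\tag{6.1}$$
Both sides are invariant under conjugation, and the formula is immediate for diagonal $A$.

The functions $p_{\sigma^ja}$ and $p_{\sigma^jb}$ are the Weyl functions of two different periodic half-line potentials. So they are not identical. The same holds for $q_{\sigma^ja}$ and $q_{\sigma^jb}$. Hence $I_j\not\equiv0$ for large $j$, and therefore for all $j$.

Fix $j$ as in the lemma, and put
$$Q^+=\frac{p_{\sigma^j(\sigma a)}-p_{\sigma^j(\sigma b)}}{p_{\sigma^ja}-p_{\sigma^jb}},\qquad Q^-=\frac{q_{\sigma^j(\tilde\sigma a)}-q_{\sigma^j(\tilde\sigma b)}}{q_{\sigma^ja}-q_{\sigma^jb}}.$$
The words $\sigma a,\sigma b$ begin with different letters, and $\tilde\sigma a,\tilde\sigma b$ end with different letters. So Lemma 4.1, applied to the maps and to their inverses, gives
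$$|Q^\pm(z)|\le Ce^{6d(z,z_D)}\quad\text{on }\mathbb H,\qquad|Q^\pm(z)|\ge\tfrac14\quad\text{on }B_D.\tag{6.2}$$

Put $u=\sigma^j(e)$. By (2.1), $q_{\sigma^{j+1}c}=f_u^{-1}(q_{\sigma^j(\tilde\sigma c)})$. If $e$ is not empty, then
$$f_u^{-1}(q)-f_u^{-1}(q')=\frac{(q-q')(p_u-q_u)^2}{(\operatorname{tr}^2T_u-4)\,(q-f_u(\infty))\,(q'-f_u(\infty))}.$$
Dividing (6.1) at level $j+1$ by (6.1) at level $j$, we obtain
$$Q_j=Q^+Q^-Y.\tag{6.3}$$
Here $Y$ is a signed product of boundedly many factors of two kinds:

- $(\operatorname{tr}^2T_{\sigma^jv}-4)^{\pm1}$, where $v$ is a nonempty word of bounded length;
- $(h-h')^{\pm1}$, where $h,h'$ are holomorphic in $z\in\mathbb H$, with $h(z)$ in the closure of some $f_{\sigma^jc}(\mathbb H)$ and $h'(z)$ in the closure of some $f_{\sigma^jc'}^{-1}(-\mathbb H)$.

These statements remain true after any constant real conjugation of the matrices.

Now use the coordinate $w=(z-E_D)/|D|$, with $|w|\le10$ and $\operatorname{Im}w>0$. Since $h-h'$ maps $\mathbb H$ into $\mathbb H$, the logarithm of its modulus differs from its value at $w=i$ by $O(1+|\log\operatorname{Im}w|)$.

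By (4.4), each polynomial $g=\operatorname{tr}^2T_{\sigma^jv}-4$ has real zeros $w_l$ with $\sum_l(1+w_l^2)^{-1}\le C$. So boundedly many of them lie in $[-20,20]$. Each of the others contributes $-\operatorname{Re}w/w_l+O(w_l^{-2})$ to $\log|g(w)/g(i)|$. Hence there is a real $\alpha$, possibly large, such that
$$\log|Y(w)/Y(i)|=\alpha\operatorname{Re}w+O(1+|\log\operatorname{Im}w|).$$

Consider the entire function
$$F(w)=e^{-\alpha w}Q_j(E_D+|D|w)/Q_j(z_D).$$
It satisfies $|F(i)|=1$. By (6.2), (6.3) and reflection, $|F(w)|\le C|\operatorname{Im}w|^{-C}$ for $|w|\le10$. Subharmonicity of $\log|F|$ then gives $|F|\le C$ for $|w|\le9$.

By Jensen's formula, $F$ has at most $C$ zeros $\zeta$ in $|w|\le4$. Dividing them out and applying Harnack's inequality, we get
$$|F(w)|\ge C^{-1}\prod_\zeta|w-\zeta|\qquad\text{for }|w|\le2.$$
For real $w\in[-\frac12,\frac12]$, the factor $e^{-\alpha w}$ has the same modulus at $w$ and $w+i$, and $|F(w+i)|\le C$. The lemma follows on taking for $Z(D)$ the real parts of the points $E_D+|D|\zeta$, for all the levels $j$ considered. ∎

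### 6.2. Proof of Lemma 5.2

By Lemma 4.2, $0\le n'-n\le C_0k$. We may assume $n'>n$.

*Step 1: for $n\le j<n'$,*
$$|\mathbf t_j(E)|\le e^{Ck},\qquad|Q_j(E)|\ge e^{-Ck}.\tag{6.4}$$

Choose $D''$ between $D'$ and $D$ with $n(D'')\le j\le n(D'')+C_0$, and put $z=E+i|D''|$. Since $D'$ is quiet and $\nu$ increases with the imaginary part,
$$L(z)=L(E+i|D'|)+\int_{|D'|}^{|D''|}\nu(E+i\eta)\,\frac{d\eta}\eta\le Ck\,\nu(z)\le Ck\,\theta^{-j}.\tag{6.5}$$

Conjugate by a constant real matrix so that $p_{\sigma^na}(z_D)=i$. Consider the functions $h,\overline{h'}$ in (6.3), and the functions $m^+$ at the cuts between tiles of level $j$. Since $D$ is quiet, at $z_D$ they all lie within distance two of $i$. At $z$ they therefore lie within distance $Ck$ of $i$.

By (4.3) and (6.5), each tile $\sigma^jc$ has an occurrence along which the hyperbolic derivative of $f_{\sigma^jc}$ is at least $e^{-Ck}$. A Möbius self-map of the unit disc that fixes zero has the form $\zeta\mapsto x\zeta/(1+s\zeta)$ with $|s|\le1$. So its matrix in $\mathrm{SL}_2(\mathbb C)$ has norm $O(|x|^{-1/2})$. Moving the two values of $m^+$ to the centre of the disc uses matrices of norm at most $e^{Ck}$. Thus $\|T_{\sigma^jc}(z)\|\le e^{Ck}$. Monotonicity of the traces gives the first bound in (6.4).

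At $z$, every factor $h-h'$ has modulus between $e^{-Ck}$ and $e^{Ck}$. Every factor $\operatorname{tr}^2T_{\sigma^jv}-4$ has modulus between $1$ and $e^{Ck}$, because the corresponding multiplier is at most $1/8$ in modulus. By (6.2) and (6.3), $|Q_j(z)|\ge e^{-Ck}$. Lemma 5.1 and the hypothesis on $Z(D'')$ give the second bound in (6.4).

*Step 2: comparison with a periodic orbit.* From now on everything is evaluated at $E$. Let $A$ be a large constant. Call an error *negligible* if it is at most $e^{-(A/4-C)k}$, with $C$ independent of $A$.

Since $|I_n|\le1$, we are done if $|I_{n'}|\ge e^{-Ak}$. Otherwise let $j_0\ge n$ be minimal such that $|I_j|<e^{-Ak}$ for $j_0\le j\le n'$. By (6.4),
$$|I_{j_0}|\ge e^{-(A+C)k}|I_n|.\tag{6.6}$$

If $t_1=2\cos\pi\xi_1$ and $t_2=2\cos\pi\xi_2$, the roots of $I$ as a polynomial in $t_3$ are $2\cos\pi(\xi_1\pm\xi_2)$. So for $j_0\le j\le n'$ there is $\xi^{(j)}\in\mathbb C^2$ such that $\Gamma(\xi^{(j)})$ has the same first two coordinates as $\mathbf t_j$, and
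$$|\mathbf t_j-\Gamma(\xi^{(j)})|\le e^{-Ak/2}.$$

We use the following fact, for $\xi,\xi'\in\mathbb C^2$:
$$|\Gamma(\xi)-\Gamma(\xi')|\le\varepsilon\quad\Longrightarrow\quad\xi'=\pm\xi+O(\sqrt\varepsilon)\pmod{2\mathbb Z^2}.\tag{6.7}$$
Indeed, factor each difference of cosines and use $|\sin\pi s|\ge2\operatorname{dist}(s,\mathbb Z)$. This gives the corresponding statement for each of $\xi_1$, $\xi_2$ and $\xi_1+\xi_2$. Two of the three signs agree, and any two of these linear forms are a basis over $\mathbb Z$.

By (6.4) and (6.7), $\xi^{(j+1)}=\pm M\xi^{(j)}$ modulo $2\mathbb Z^2$, with negligible error. There are at most $C_0k$ steps. So $\xi^{(j)}=\pm M^{j-j_0}\xi^{(j_0)}$ modulo $2\mathbb Z^2$, again with negligible error.

The vector $\mathbf t_{j_0}$ is real. Apply (6.7) to $\xi^{(j_0)}$ and its complex conjugate. We find that either $\operatorname{Im}\xi^{(j_0)}$ is negligible, or $\operatorname{Re}\xi^{(j_0)}$ is at negligible distance from $\mathbb Z^2$. The second alternative would persist up to level $n'$. But the hypothesis on $\operatorname{tr}T_{\sigma^{n'}a}$ says that the first coordinate of $\xi^{(n')}$ is real and at distance at least $2^{-k}/C$ from $\mathbb Z$. For large $A$, the first alternative therefore holds.

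By Lemma 2.3 ii), there is a point $\xi^*$ within $e^{-Ak}$ of $\operatorname{Re}\xi^{(j_0)}$ that is fixed by $M^N$ in $\mathbb T^2$, where $n'-j_0\le N\le CAk$. By Lemma 2.2,
$$Q_j=|P(M^{j-j_0}\xi^*)|^2+\text{a negligible error},\qquad j_0\le j<n'.$$
Fix $A$ so large that this error is smaller than the lower bound for $|Q_j|$ in (6.4). Then $|Q_j|\ge\frac12|P(M^{j-j_0}\xi^*)|^2$. The definition of $\chi$ now gives
$$\prod_{j=j_0}^{n'-1}|Q_j|\ge2^{-N}\,|P_N(\xi^*)|^2\,\|P\|_\infty^{-2N}\ge\Big(\frac{e^{2\chi}}{2\|P\|_\infty^2}\Big)^N\ge e^{-CAk}.$$
Together with (6.6), this proves the lemma. ∎

### 6.3. Proof of Proposition 1.3

i) By Lemma 2.2 ii), $P$ vanishes at the fixed point $0$. So $\chi=-\infty$.

ii) A periodic zero gives $\chi=-\infty$. Suppose that no zero is periodic. By Lemma 2.2 iii), $\mathfrak m>0$. It remains to show that $\chi$ is finite. This is clear if the zero set $Z_P$ is empty.

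Otherwise, after a bounded number $N_0$ of steps, the orbit of each zero stays in a finite set of periodic points, and this set is disjoint from $Z_P$. Along any periodic orbit write
$$\operatorname{dist}(M^j\xi,Z_P)=\theta^{-d_j}.$$
Comparison with the orbit of the nearest zero gives $d_i\le C$ whenever $j+N_0\le i\le j+d_j-C$. So the intervals $[j,\ j+d_j-C]$ with $d_j>C$ have bounded overlap. Hence the mean of $d_j$ over the orbit is bounded, independently of the orbit.

Łojasiewicz's inequality gives $|P|\ge C^{-1}\operatorname{dist}(\cdot,Z_P)^C$. Therefore $\chi>-\infty$. ∎

## Appendix: index of notation

| Notation | Meaning | Section |
|---|---|---|
| $P,\ P_N,\ \mathfrak m,\ \chi$ | the polynomial, its products and their growth rates | 1.2.1 |
| $\mathbf t_n,\ \Phi,\ \Gamma,\ I_n,\ Q_n$ | traces, trace map, and the Fricke invariant | 2 |
| $f_u,\ p_u,\ q_u,\ \Delta$ | Möbius maps, fixed points, and image diameters | 4.1 |
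| $\nu,\ \nu_z(u)$ | weighted eigenvalue counts | 4.1 |
| $z_D,\ B_D,\ n(D)$ | base point, ball, and level of an interval | 4.1 |
| full, regular, quiet | conditions on a scale | 4.2, 4.3, 5.1 |

## References

[BGM] M. Baake, F. Gähler, N. Mañibo, Renormalisation of pair correlation measures for primitive inflation rules and absence of absolutely continuous diffraction, *Comm. Math. Phys.* 370 (2019).

[BGKS] M. Baake, P. Gohlke, M. Kesseböhmer, T. Schindler, Scaling properties of the Thue–Morse measure, *Discrete Contin. Dyn. Syst.* 39 (2019).

[BG] A. Bovier, J.-M. Ghez, Spectral properties of one-dimensional Schrödinger operators with potentials generated by substitutions, *Comm. Math. Phys.* 158 (1993).

[Bo] D. Boyd, Kronecker's theorem and Lehmer's problem for polynomials in several variables, *J. Number Theory* 13 (1981).

[BS] A. Bufetov, B. Solomyak, A spectral cocycle for substitution systems and translation flows, *J. Anal. Math.* 141 (2020).

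[Ca] S. Cantat, Bers and Hénon, Painlevé and Schrödinger, *Duke Math. J.* 149 (2009).

[DG] D. Damanik, A. Gorodetski, Spectral and quantum dynamical properties of the weakly coupled Fibonacci Hamiltonian, *Comm. Math. Phys.* 305 (2011).

[DGY] D. Damanik, A. Gorodetski, W. Yessen, The Fibonacci Hamiltonian, *Invent. Math.* 206 (2016).

[HS] M. Hochman, P. Shmerkin, Local entropy averages and projections of fractal measures, *Ann. of Math.* 175 (2012).

[Ko] S. Kotani, Jacobi matrices with random potentials taking finitely many values, *Rev. Math. Phys.* 1 (1989).

[Le] D. Lenz, Singular spectrum of Lebesgue measure zero for one-dimensional quasicrystals, *Comm. Math. Phys.* 227 (2002).

[LL] Q. Liu, Y. Lv, The Hausdorff dimension of the spectrum of the Thue–Morse Hamiltonian, arXiv:2609.12782.

[LQ] Q. Liu, Y. Qu, On the Hausdorff dimension of the spectrum of the Thue–Morse Hamiltonian, *Comm. Math. Phys.* 338 (2015).

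[LQY] Q. Liu, Y. Qu, X. Yao, The spectrum of period-doubling Hamiltonian, arXiv:2108.13257.

[LTWW] Q. Liu, B. Tan, Z.-X. Wen, J. Wu, Measure zero spectrum of a class of Schrödinger operators, *J. Stat. Phys.* 106 (2002).

[LT] Q. Liu, Z. Tang, The Hausdorff dimension of spectrum of a class of generalized Thue–Morse Hamiltonians, arXiv:2202.08592.

[Lu] J. M. Luck, Cantor spectra and scaling of gap widths in deterministic aperiodic systems, *Phys. Rev. B* 39 (1989).

[Me] M. Mei, Spectra of discrete Schrödinger operators with primitive invertible substitution potentials, *J. Math. Phys.* 55 (2014).

[Ni] J. Nielsen, Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden, *Math. Ann.* 78 (1917).

[PWW] J. Peyrière, Z.-Y. Wen, Z.-X. Wen, Polynômes associés aux endomorphismes de groupes libres, *Enseign. Math.* 39 (1993).

[Si] B. Simon, Kotani theory for one dimensional stochastic Jacobi matrices, *Comm. Math. Phys.* 89 (1983).
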